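\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dep}{dp}
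\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spf}{Spf}

\title{Connectivity of analytic tropical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a non-Archimedean field of any characteristic, and let $X$ be an irreducible closed analytic subspace of dimension $d$ of a torus over $K$.
We prove that the tropicalization of $X$ is connected through codimension one.
It remains so after the removal of any locally finite family of closed convex sets without lines, provided that no point lies in $d$ of them.
For algebraic $X$ this contains the theorems of Cartwright--Payne and of Maclagan--Yu, and the proof uses no Bertini theorem.
These results come from a Hartogs theorem: on a normal space, analytic functions extend across the preimage of the removed set.
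We apply them to subvarieties of totally degenerate abelian varieties, and to local tropicalizations of complete local domains, including those of mixed characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a field complete for a non-Archimedean absolute value, which may be trivial, and $\val=-\log|\cdot|$.
Analytic spaces are those of Berkovich.
We write $T$ for the analytic torus $(\Gm^n)^{\an}$, with coordinates $t_1,\ldots,t_n$, and we consider the continuous proper map
\[
\trop : T\longrightarrow \R^n,\qquad x\longmapsto(-\log|t_1(x)|,\ldots,-\log|t_n(x)|).
\]
For $W\subset\R^n$ we put $T_W=\trop^{-1}(W)$.
If $f:X\to T$ is a morphism, for instance an inclusion, we put $X_W=f^{-1}(T_W)$ and $\Trop(X)=\trop(f(X))$.

\subsection{The structure of tropical varieties}

In a polyhedral complex of pure dimension $d$, the cells of dimension $d$ are called \emph{facets} and those of dimension $d-1$ are called \emph{ridges}.
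The complex is \emph{connected through codimension one} if any two facets are linked by a chain of facets in which consecutive members share a ridge.
Equivalently, its support cannot be disconnected by removing a polyhedral subset of dimension at most $d-2$.
It is this property that allows one to explore a tropical variety one facet at a time \cite{BJSST}.

For algebraic varieties there are three main results.

\begin{theor}[\cite{BG}, \cite{EKL}]
If $X\subset\Gm^n$ is an irreducible subvariety of dimension $d$, then $\Trop(X^{\an})$ is the support of a connected finite polyhedral complex of pure dimension $d$.
\end{theor}

\begin{theor}[\cite{CP}]
This complex is connected through codimension one.
\end{theor}

\begin{theor}[\cite{MY} in characteristic zero, \cite{GHM} in general]
If the lineality space of the complex has dimension $\ell$, then the complex is still connected through codimension one after the removal of $d-\ell-1$ closed facets.
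\end{theor}

The second theorem answered a question of Einsiedler, Lind and Thomas.
The first one has an analytic counterpart, which was a main tool in Gubler's work on the Bogomolov conjecture.

\begin{theor}[\cite{Gub}]
Over an algebraically closed, non-trivially valued field, the tropicalization of an irreducible closed analytic subspace of $T$ of dimension $d$ is a locally finite union of polytopes of dimension $d$.
\end{theor}

To our knowledge, it has not been known whether the other two theorems hold for analytic subspaces.
The same is true of the local tropicalizations introduced in \cite{PPS}.
The algebraic proofs are inductions on $d$.
They cut $X$ by a hyperplane \cite{CP} or by a translate of a subtorus \cite{MY,GHM}, and they need the section to be irreducible.
This is ensured by Bertini's theorem in the first case, and by toric Bertini theorems \cite{FMZ,GHM} in the second.
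We have no such tool for a transcendental subspace, whose tropicalization may have infinitely many cells.

\subsection{Small sets}

We prove both theorems for analytic spaces, in a stronger form.
For a nonempty closed convex set $C\subset\R^n$, let $\ell(C)$ be the largest dimension of an affine subspace contained in $C$.
Let $U\subset\R^n$ be open.
A closed subset of $U$ is \emph{polyhedral of dimension $\le j$} if it meets every polytope contained in $U$ in a finite union of polytopes of dimension $\le j$.

\begin{defi}\label{def:small}
A set $S\subset U$ is \emph{$d$-small} if $S=B\cup\bigcup_{i} C_i$, where:
\begin{enumerate}
\item $B$ is polyhedral of dimension $\le d-2$ in $U$;
\item the $C_i$ are closed convex subsets of $\R^n$, contained in $U$, and they form a locally finite family in $U$;
\item for every nonempty finite set $I$ of indices such that $C_I=\bigcap_{i\in I}C_i$ is nonempty,
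\[
|I|+\ell(C_I)\le d-1 .
\]
\end{enumerate}
\end{defi}

When the $C_i$ contain no line, condition (3) says that no point belongs to $d$ of them.
The $C_i$ need not be polyhedra, they may have dimension $n$, and there may be infinitely many of them.

\begin{theor}[\ref{theo:connected}]
Let $X$ be an irreducible analytic space of dimension $d$ with a finite morphism to $T_U$, and let $S\subset U$ be $d$-small.
Then $X_{U\setminus S}$ is nonempty and irreducible.
In particular, $\Trop(X)\setminus S$ is nonempty and connected.
\end{theor}

With no $C_i$, the theorem says that $\Trop(X)$ is connected through codimension one.
Taking $d-\ell-1$ facets for the $C_i$ gives the analytic version of the theorem of Maclagan and Yu.
More generally, one may remove any number of closed facets, as long as each point lies in at most $d-\ell-1$ of them (Corollary \ref{cor:facets}).
We have not found this in the literature even for algebraic varieties.

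\begin{exam}
The bound in (3) is sharp.
Take $X=T$, so that $n=d$, and let $0\le\ell\le d-1$.
The hyperplane $\R^\ell\times\R^{d-1-\ell}$ disconnects $\R^d$.
It is the union of the $d-\ell$ sets $\R^\ell\times\sigma$, where $\sigma$ runs over the maximal cones of the fan of $\mathbb{P}^{d-1-\ell}$.
These sets satisfy $|I|+\ell(C_I)\le d$.

It also matters that the $C_i$ are closed in $\R^n$, and not merely in $U$.
Indeed, an open cube $U$ is disconnected by a hyperplane section, which is a bounded convex set.
\end{exam}

\begin{exam}
Convex sets give more information than facets.
In $\R^8$ consider the tropical lines $L_1,L_2,L_1',L_2'$ whose rays are spanned, respectively, by
\[
\begin{array}{ll}
e_1,\ e_2,\ e_3,\ -e_1-e_2-e_3, \qquad& e_1,\ e_2,\ e_4,\ -e_1-e_2-e_4,\\
e_5,\ e_6,\ -e_5-e_6, & e_7,\ e_8,\ -e_7-e_8 .
\end{array}
\]
The set $\Sigma=(L_1+L_1')\cup(L_2+L_2')$ is a balanced fan of dimension $2$.
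Its link consists of two complete bipartite graphs $K_{4,3}$ glued along two non-adjacent vertices.
So $\Sigma$ stays connected through codimension one when any one closed facet is removed.
But it is disconnected by the convex cone spanned by $e_1$ and $e_2$.
Hence it is not the tropicalization of an irreducible closed analytic subspace of $T$.
\end{exam}

\subsection{A Hartogs theorem}

A disconnection of $X_{U\setminus S}$ is the same thing as a non-trivial idempotent function on it.
We show that not only idempotents, but all functions, extend to $X$.

\begin{theor}[\ref{theo:hartogs}]
Let $X$ be a normal analytic space of pure dimension $d$ with a finite morphism to $T_U$, and let $S\subset U$ be $d$-small.
Then every analytic function on $X_{U\setminus S}$ extends uniquely to $X$.
The same holds for sections of reflexive coherent sheaves.
\end{theor}

Note that $X_S$ is far from being a subspace of codimension two.
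For a point $w\in\Trop(X)$, the fibre $X_{\{w\}}$ is an analytic domain of full dimension $d$.
Only the tropical image of $X_S$ is small.

The proof has two steps.
We first show that the local cohomology of $\cO_T$ with support in the preimage of a difference of two compact convex sets vanishes in degrees $<n$.
This is a computation with Laurent series, made one character at a time as in Demazure's computation of the cohomology of toric varieties \cite{Dem}.
It is a non-Archimedean analogue of a theorem of Martineau and Kashiwara on convex subsets of $\mathbb{C}^n$ (see \cite[\S2.9]{KS}).
For earlier extension theorems and cohomology with compact supports in rigid geometry, see \cite{Lut} and \cite{vdP}.

We then pass from $T$ to $X$ by dualizing a free resolution.
This avoids any assumption on the depth of $X$.
The use of local cohomology, Mayer--Vietoris sequences and duality to prove connectedness goes back to Hartshorne \cite{Har} and Grothendieck \cite{SGA2}.
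Here convex sets play the part that closed points play in their theorems.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} recalls what we need on polytopal domains, on analytic spaces and on local cohomology.
Section \ref{sec:vanishing} contains the vanishing theorems on the torus.
In Section \ref{sec:main} we prove the extension theorem and deduce the connectivity results.
In Section \ref{sec:appl} we apply them to subvarieties of abelian varieties and to local rings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopal domains}\label{ss:polytopal}

A polytope $P\subset\R^n$ is \emph{rational} if it is defined by inequalities $\langle m,w\rangle\ge a$ with $m\in\Z^n$ and $a\in\R$.
Every compact convex set has a basis of neighbourhoods consisting of rational polytopes.

If $P$ is a nonempty rational polytope, then $T_P$ is an affinoid domain of $T$.
Its algebra is
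\begin{equation}\label{eq:laurent}
K\langle P\rangle=\Big\{\sum_{m\in\Z^n}a_mt^m\ :\ \val(a_m)+\min_{w\in P}\langle m,w\rangle\to+\infty\Big\},
\end{equation}
and restriction to a smaller polytope does not change the coefficients (see \cite[\S3.1]{EKL} or \cite[\S4]{Gub}).
The ring $K\langle P\rangle$ is a regular Noetherian domain.
A prime ideal whose zero locus has analytic dimension $d$ has height $n-d$ \cite[\S1]{Duc07}.

\subsection{Analytic spaces}\label{ss:spaces}

Sheaves and their cohomology are taken for the G-topology \cite[\S1.3]{Ber93}.
We use the theorems of Tate and Kiehl, and the flatness of restriction to affinoid domains \cite[Ch.~2]{Ber90}.

We also use the following facts from \cite{Duc09} (see \cite{Con} for the rigid case).
An analytic domain of a normal space of pure dimension $d$ is normal of pure dimension $d$.
The algebra of a normal affinoid space is normal.
A nonempty normal space is irreducible if and only if it is connected.
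An irreducible space $X$ has a normalization $X'\to X$, which is finite and surjective, and $X'$ is irreducible of the same dimension.

\begin{theo}[{\cite[Th.~3.2]{Duc12}; see also \cite{Mar}}]\label{theo:polyhedral}
Let $Y$ be a compact analytic space of dimension at most $d$ with a morphism to $T$.
Then $\Trop(Y)$ is a finite union of rational polytopes of dimension at most $d$.
\end{theo}

Let $X\to T_U$ be finite, with $\dim X=d$.
For every rational polytope $P\subset U$ the space $X_P$ is affinoid, and $\Trop(X)\cap P=\Trop(X_P)$.
So $\Trop(X)$ is polyhedral of dimension $\le d$ in $U$.

\subsection{Local cohomology along subsets of $\R^n$}

Let $U\subset\R^n$ be open, and let $\cD$ be a bounded below complex of abelian sheaves on $T_U$.
For a locally closed subset $Z\subset U$, we write $H^i_Z(\cD)$ for the local cohomology along $Z$ of the complex $R\trop_*\cD$ on $U$.
If $Z$ is closed in an open set $W\subset U$, there is an exact sequence
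\begin{equation}\label{eq:les}
\cdots\to H^i_Z(\cD)\to H^i(T_W,\cD)\to H^i(T_{W\setminus Z},\cD)\to H^{i+1}_Z(\cD)\to\cdots
\end{equation}
The groups $H^i_Z(\cD)$ depend only on the restriction of $\cD$ to the preimage of a neighbourhood of $Z$.

\begin{defi}
The \emph{depth} of $\cD$ along $Z$ is
\[
\dep(Z,\cD)=\inf\{i\in\Z\ :\ H^i_Z(\cD)\neq0\}.
\]
We write $\dep(Z)$ when $\cD$ is understood.
\end{defi}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item If $Z'$ is closed in $Z$, then
\begin{align*}
\dep(Z)&\ge\min\big(\dep(Z'),\,\dep(Z\setminus Z')\big),\\
\dep(Z\setminus Z')&\ge\min\big(\dep(Z),\,\dep(Z')-1\big).
\end{align*}
\item If $Z$ is the union of an increasing sequence of relatively open subsets $Z_j$, then $\dep(Z)\ge\inf_j\dep(Z_j)$.
\item Let $(Z_i)$ be a locally finite family of closed subsets of $U$, such that the number of them through a point is bounded. Then
\[
\dep\Big(\bigcup_iZ_i\Big)\ge\inf_I\big(\dep(Z_I)-|I|+1\big),
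\]
where $I$ runs over the nonempty finite sets of indices with $Z_I=\bigcap_{i\in I}Z_i\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the exact sequence
\[
\cdots\to H^i_{Z'}\to H^i_Z\to H^i_{Z\setminus Z'}\to H^{i+1}_{Z'}\to\cdots
\]
Part (2) follows from the Milnor sequence
\[
0\to{\varprojlim}^1H^{i-1}_{Z_j}\to H^i_Z\to\varprojlim H^i_{Z_j}\to0 .
\]
For (3), put $Z=\bigcup_i Z_i$.
We have $H^i_Z(\cD)=\Ext^i(\Z_Z,R\trop_*\cD)$, where $\Z_Z$ is the constant sheaf on $Z$ extended by zero.
This sheaf has the finite Mayer--Vietoris resolution
\[
0\to\Z_Z\to\bigoplus_{|I|=1}\Z_{Z_I}\to\bigoplus_{|I|=2}\Z_{Z_I}\to\cdots,
\]
whose exactness is checked on stalks.
Hence $H^i_Z(\cD)$ has a finite filtration whose graded pieces are subquotients of the groups $\prod_{|I|=j}H^{i+j-1}_{Z_I}(\cD)$, for $j\ge1$.
\end{proof}

\section{Vanishing theorems on the torus}\label{sec:vanishing}

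\subsection{Compact polyhedral pairs}

For $P\subset\R^n$, $m\in\Z^n$ and $\tau\in\R$, we put
\[
P_{m\le\tau}=\{w\in P\ :\ \langle m,w\rangle\le\tau\}.
\]
The next lemma reduces coherent cohomology to the topology of these sets.

\begin{lemma}\label{lem:cech}
Let $Q\subset P$ be finite unions of rational polytopes, and let $a\in\mathbb{N}$.
Assume that
\[
H^i(P,\,Q\cup P_{m\le\tau};\,G)=0
\]
for all $i<a$, all $m\in\Z^n$, all $\tau\in\R$ and all abelian groups $G$.
Then the relative cohomology $H^i(T_P,T_Q;\cO_T)$ vanishes for $i<a$.
\end{lemma}

\begin{proof}
Write $P=\sigma_1\cup\cdots\cup\sigma_r$ and $Q=\sigma_1\cup\cdots\cup\sigma_q$, with $q\le r$ and with rational polytopes $\sigma_j$.
For a nonempty set $I\subset\{1,\ldots,r\}$ put $\sigma_I=\bigcap_{j\in I}\sigma_j$.
Let $\mathcal I$ be the set of those $I$ such that $\sigma_I\neq\emptyset$ and $I\not\subset\{1,\ldots,q\}$.
By Tate's theorem, the relative cohomology is computed by the alternating \v{C}ech complex
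\[
C^i=\bigoplus_{I\in\mathcal I,\ |I|=i+1}K\langle\sigma_I\rangle .
\]
For an abelian group $G$, let $N^\bullet(G)$ be the complex obtained by putting $G$ in place of each $K\langle\sigma_I\rangle$.
By \eqref{eq:laurent}, an element of $C^i$ is a series $\sum_m c_mt^m$ with $c_m\in N^i(K)$, and the differential acts on each $c_m$ separately.
To express the convergence condition, put
\[
\mu_I(m)=\min_{w\in\sigma_I}\langle m,w\rangle,\qquad
v_m(c)=\min_I\big(\val(c_I)+\mu_I(m)\big)\quad\text{for } c\in N^i(K).
\]
The condition is then $v_m(c_m)\to+\infty$.

\emph{Step 1.}
Fix $m$ and $\tau$.
The number $\mu_I(m)$ increases with $I$.
So the cochains supported on those $I$ with $\mu_I(m)>\tau$ form a subcomplex $N^\bullet_{>\tau}(G)$ of $N^\bullet(G)$.
We claim that it is exact in degrees $<a$.

Each of the four sets $P$, $Q$, $P_{m\le\tau}$, $Q_{m\le\tau}$ is covered by compact convex sets: the $\sigma_j$ or the $(\sigma_j)_{m\le\tau}$, with $j\le r$ or $j\le q$.
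The corresponding \v{C}ech complexes $\check C$, with coefficients in $G$, compute the cohomology of these four sets.
Now $\mu_I(m)\le\tau$ holds exactly when $(\sigma_I)_{m\le\tau}\ne\emptyset$.
Therefore we have an exact sequence of complexes
\[
0\to N^\bullet_{>\tau}(G)\to\check C(P)\to\check C(Q)\oplus\check C(P_{m\le\tau})\to\check C(Q_{m\le\tau})\to0 .
\]
By Mayer--Vietoris, $N^\bullet_{>\tau}(G)$ computes $H^\bullet(P,Q\cup P_{m\le\tau};G)$.
The claim follows from the hypothesis.

\emph{Step 2.}
Fix $m$ and $s\in\R$.
We claim that the subcomplex
\[
E^\bullet=\{c\in N^\bullet(K)\ :\ v_m(c)\ge s\}
\]
is exact in degrees $<a$.
Let $\tau_1<\cdots<\tau_h$ be the values taken by the $\mu_I(m)$, and choose $\tau_0<\tau_1$.
Consider the additive groups
\[
0=K_0\subset K_1\subset\cdots\subset K_h,\qquad K_j=\{x\in K:\val(x)\ge s-\tau_j\}\quad(j\ge1).
\]
A cochain $c$ lies in $E^\bullet$ if and only if $c_I\in K_j$ whenever $\mu_I(m)=\tau_j$.Let $E_j^\bullet\subset E^\bullet$ consist of the cochains with all their entries in $K_j$.
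Then $E_0^\bullet=0$, $E_h^\bullet=E^\bullet$, and
\[
E_j^\bullet/E_{j-1}^\bullet\simeq N^\bullet_{>\tau_{j-1}}(K_j/K_{j-1}).
\]
So the claim follows from Step 1.

\emph{Step 3.}
Let $c=\sum c_mt^m$ be a cocycle in $C^i$, with $i<a$.
By Step 2, each $c_m$ is the coboundary of some $b_m\in N^{i-1}(K)$ with $v_m(b_m)\ge v_m(c_m)$.
(For $i=0$ this means that $c_m=0$.)
The series $\sum b_mt^m$ belongs to $C^{i-1}$, and its coboundary is $c$.
\end{proof}

\subsection{Differences of convex sets}

\begin{prop}\label{prop:convex}
Let $C'\subset C$ be compact convex subsets of $\R^n$, where $C'$ may be empty.
Then $\dep(C\setminus C',\cO_T)\ge n$.
\end{prop}

\begin{proof}
Choose sets $V_j$, for $j\ge1$, which are interiors of rational polytopes, with $\overline{V}_{j+1}\subset V_j$ and $\bigcap_j V_j=C$.
Choose sets $V_j'\subset V_j$ in the same way for $C'$, with $V_j'=\emptyset$ if $C'=\emptyset$.
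Let $D_j$ be cubes containing $V_1$, each in the interior of the next, whose union is $\R^n$.
Put
\[
P_j=D_j\setminus V_j',\qquad Q_j=D_j\setminus V_j .
\]
These are finite unions of rational polytopes.
The interiors of the $P_j$ exhaust $\R^n\setminus C'$, and those of the $Q_j$ exhaust $\R^n\setminus C$.
So we have Milnor sequences
\[
0\to{\varprojlim}^1H^{i-1}(T_{P_j},T_{Q_j};\cO_T)\to H^i_{C\setminus C'}(\cO_T)\to\varprojlim H^i(T_{P_j},T_{Q_j};\cO_T)\to0 .
\]
It is enough to check the hypothesis of Lemma \ref{lem:cech} for $(P_j,Q_j)$, with $a=n$.

Fix $j$, $m$, $\tau$ and $G$.
Let $\Omega'\subset\Omega$ be the intersections of $V_j'\subset V_j$ with the set $\{w:\langle m,w\rangle>\tau\}$.
They are open and convex, possibly empty.
The complement of $Q_j\cup(P_j)_{m\le\tau}$ in the compact set $P_j$ is $\Omega\setminus\Omega'$.
So we must show that $H^i_c(\Omega\setminus\Omega';G)=0$ for $i<n$.
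Consider the exact sequence
\[
H^i_c(\Omega;G)\to H^i_c(\Omega\setminus\Omega';G)\to H^{i+1}_c(\Omega';G)\to H^{i+1}_c(\Omega;G).
\]
The cohomology with compact supports of a nonempty convex open set is $G$ in degree $n$ and zero in other degrees.
An inclusion of two such sets induces an isomorphism.
Thus the first group vanishes for $i<n$, and the last map is always injective.
\end{proof}

\subsection{Small sets}

Let $U\subset\R^n$ be open.

\begin{defi}
A bounded below complex $\cD$ of $\cO_T$-modules on $T_U$ has \emph{level $d$} if, for every rational polytope $P\subset U$, its restriction to $T_P$ is isomorphic in the derived category to a complex of free modules of finite rank placed in degrees $\ge d-n$.
\end{defi}

\begin{prop}\label{prop:small}
Let $\cD$ have level $d$.
\begin{enumerate}
\item If $C'\subset C$ are compact convex subsets of $U$, then $\dep(C\setminus C')\ge d$.
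\item If $C$ is a nonempty closed convex subset of $\R^n$ contained in $U$, then $\dep(C)\ge d-\ell(C)$.
\item If $B$ is polyhedral of dimension $\le j$ in an open set $W\subset U$, then $\dep(B)\ge d-j$.
\item If $S\subset U$ is $d$-small, then $\dep(S)\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a rational polytope $P\subset U$ whose interior contains $C$.
Represent $\cD$ on $T_P$ by a complex $F^\bullet$ of free modules of finite rank, in degrees $\ge d-n$.
There is a convergent spectral sequence
\[
E_1^{a,b}=H^b_{C\setminus C'}(F^a)\Longrightarrow H^{a+b}_{C\setminus C'}(\cD).
\]
By Proposition \ref{prop:convex}, its terms vanish unless $a\ge d-n$ and $b\ge n$.

(2) Suppose first that $\ell(C)=0$.
The recession cone of $C$ is closed and contains no line.
So some linear form $\lambda$ is positive on its nonzero elements, and then the sets $C\cap\{\lambda\le\tau\}$ are compact.
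The set
\[
C\cap\{\lambda<\tau\}=\big(C\cap\{\lambda\le\tau\}\big)\setminus\big(C\cap\{\lambda=\tau\}\big)
\]
has depth at least $d$, by (1).
These sets are open in $C$ and exhaust it as $\tau\to+\infty$.
Lemma \ref{lem:formal}(2) gives $\dep(C)\ge d$.

If $\ell(C)>0$, choose a linear form $\lambda$ which is not identically zero on the lineality space of $C$.
The sets $C\cap\{\lambda\ge0\}$ and $C\cap\{\lambda\le0\}$, and their intersection, have lineality spaces of dimension $\ell(C)-1$.
By induction, all three have depth at least $d-\ell(C)+1$.
We conclude by Lemma \ref{lem:formal}(3).

(3) Let $\sigma\subset U$ be a closed simplex of dimension $j$, and let $\sigma^\circ$ be its relative interior.
We show that $\dep(\sigma^\circ)\ge d-j$.
For $j=0$ this is (1).
For $j\ge1$, the boundary $\partial\sigma$ is a union of $j+1$ simplices, at most $j$ of which have a common point.
By (1) and Lemma \ref{lem:formal}(3), $\dep(\partial\sigma)\ge d-j+1$.
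Since $\dep(\sigma)\ge d$, Lemma \ref{lem:formal}(1) gives $\dep(\sigma^\circ)\ge d-j$.

Now write $W$ as an increasing union of sets $W_k$, each a finite union of open cubes whose closures lie in $W$.
After a triangulation, $B\cap W_k$ is a finite union of open simplices of dimension $\le j$ of a simplicial complex contained in $W$.
One of largest dimension is open in $B\cap W_k$.
By Lemma \ref{lem:formal}(1) and induction on the number of simplices, $\dep(B\cap W_k)\ge d-j$.
Lemma \ref{lem:formal}(2) then gives the result for $B$.

(4) Write $S=B\cup A$ with $A=\bigcup_iC_i$, as in Definition \ref{def:small}.
The set $A$ is closed in $U$.
By (2) and Lemma \ref{lem:formal}(3),
\[
\dep(A)\ge\inf_I\big(d-\ell(C_I)-|I|+1\big)\ge2 .
\]
The set $S\setminus A$ is polyhedral of dimension $\le d-2$ in $U\setminus A$, so its depth is at least $2$ by (3).
Lemma \ref{lem:formal}(1) finishes the proof.
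\end{proof}

\section{Extension of functions and connectivity}\label{sec:main}

\subsection{Dual complexes}

In this subsection and the next, $U\subset\R^n$ is open, $X$ is a normal analytic space of pure dimension $d$, and $f:X\to T_U$ is a finite morphism.
We put $c=n-d$.
For a coherent sheaf $\cF$ on $X$, we define
\[
\cD(\cF)=R\sHom_{\cO_T}(f_*\cF,\cO_T)[c].
\]
The sheaf $\cH^0(\cD(\cO_X))$ is a coherent $f_*\cO_X$-module.
So it is the direct image of a coherent sheaf $\omega$ on $X$.

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item The complex $\cD(\cF)$ has level $d$, and $\cH^i(\cD(\cF))=0$ for $i<0$.
\item We have $\cH^0(\cD(\cF))\simeq f_*\sHom_{\cO_X}(\cF,\omega)$.
\item The natural map $\cO_X\to\sHom_{\cO_X}(\omega,\omega)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset U$ be a nonempty rational polytope.
Put $A=K\langle P\rangle$, $M=\cO(X_P)$ and $N=\cF(X_P)$.
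We may assume that $M\ne0$.
Then $M$ is a normal finite $A$-algebra, and $N$ is a finite $M$-module.
Finite morphisms preserve dimension.
So, by \S\ref{ss:polytopal} and \S\ref{ss:spaces}, every minimal prime of $M$ lies over a prime of height $c$ of $A$.

(1) Choose a resolution $F_\bullet$ of $N$ by free $A$-modules of finite rank.
By flatness, it induces a resolution of $f_*\cF$ on $T_P$.
The complex $\cD(\cF)$ is represented on $T_P$ by the dual of this resolution, placed in degrees $\ge-c=d-n$.
So it has level $d$, and its $i$-th cohomology sheaf is associated with $\Ext^{c+i}_A(N,A)$.

The kernel of $A\to M$ has height $c$, and $A$ is regular.
So this kernel contains a regular sequence $g_1,\ldots,g_c$.
Put $\bar A=A/(g_1,\ldots,g_c)$.
Then
\begin{equation}\label{eq:ext}
\Ext^i_A(N,A)=0\quad(i<c),\qquad \Ext^c_A(N,A)\simeq\Hom_{\bar A}(N,\bar A).
\end{equation}
This proves (1).

(2) Put $\Omega=\Ext^c_A(M,A)=\omega(X_P)$.
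An element of $N$ defines a map $M\to N$, hence a map $\Ext^c_A(N,A)\to\Omega$.
This gives a natural homomorphism
\[
\Ext^c_A(N,A)\longrightarrow\Hom_M(N,\Omega).
\]
It is bijective when $N$ is free over $M$.
By \eqref{eq:ext}, both sides are left exact in $N$, so it is bijective in general.
These maps commute with restriction to affinoid domains, and they glue to the isomorphism (2).

(3) We show that $\Omega\simeq\Hom_{\bar A}(M,\bar A)$ is torsion free of rank one over $M$.
The ring $\bar A$ is a complete intersection, so it has no embedded primes.
The associated primes of $\Omega$ in $A$ are associated primes of $\bar A$, hence have height $c$.
An associated prime of $\Omega$ in $M$ lies over one of them.
By incomparability for the finite map $A\to M$, it is a minimal prime of $M$.
So $\Omega$ is torsion free.

Let $\fp$ be a minimal prime of $\bar A$.
The ring $\bar A_\fp$ is Artinian and Gorenstein, and $M_\fp$ is a finite product of fields.
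By Matlis duality, $\Hom_{\bar A_\fp}(M_\fp,\bar A_\fp)$ is free of rank one over $M_\fp$.
So $\Omega$ has rank one at each minimal prime of $M$.

It follows that $\End_M(\Omega)$ is a finite $M$-subalgebra of the total ring of fractions of $M$.
As $M$ is normal, it is equal to $M$.
\end{proof}

\subsection{The extension theorem}

\begin{theo}\label{theo:hartogs}
Let $X$ be a normal analytic space of pure dimension $d$ with a finite morphism to $T_U$.
Let $\cE$ be a reflexive coherent sheaf on $X$, for instance $\cO_X$.
\begin{enumerate}
\item If $S\subset U$ is $d$-small, then the restriction $\cE(X)\to\cE(X_{U\setminus S})$ is bijective.
\item If $S\subset U$ is polyhedral of dimension $\le d-1$, then it is injective.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\cE^\vee$ be the dual of $\cE$, and put $\cF=\cE^\vee\otimes\omega$.
By Lemma \ref{lem:dual}(3),
\[
\sHom(\cF,\omega)=\sHom\big(\cE^\vee,\sHom(\omega,\omega)\big)=\sHom(\cE^\vee,\cO_X)=\cE .
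\]
By parts (1) and (2) of the same lemma, the complex $\cD=\cD(\cF)$ has no cohomology sheaves in negative degrees, and $\cH^0(\cD)\simeq f_*\cE$.
Hence $H^0(T_W,\cD)=\cE(X_W)$ for every open set $W\subset U$.
The sequence \eqref{eq:les} reads
\[
H^0_S(\cD)\to\cE(X)\to\cE(X_{U\setminus S})\to H^1_S(\cD).
\]
The complex $\cD$ has level $d$.
By Proposition \ref{prop:small}, we have $\dep(S,\cD)\ge2$ in case (1), and $\dep(S,\cD)\ge1$ in case (2).
\end{proof}

\subsection{Connectivity}

\begin{theo}\label{theo:connected}
Let $U\subset\R^n$ be open, and let $X$ be an irreducible analytic space of dimension $d$ with a finite morphism to $T_U$.
Then $\Trop(X)$ is a polyhedral subset of $U$ of pure dimension $d$.
For every $d$-small set $S\subset U$, the space $X_{U\setminus S}$ is nonempty and irreducible, and $\Trop(X)\setminus S$ is nonempty and connected.
\end{theo}

\begin{proof}
Let $X'$ be the normalization of $X$.
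It is connected, normal, of pure dimension $d$ and finite over $T_U$, and $\Trop(X')=\Trop(X)$.

We saw in \S\ref{ss:spaces} that $\Trop(X)$ is polyhedral of dimension $\le d$.
Let $W\subset U$ be an open set such that $\Trop(X)\cap W$ has dimension $\le d-1$.
By Theorem \ref{theo:hartogs}(2), applied over $W$, the ring $\cO(X'_W)$ injects into $\cO(\emptyset)=0$.
So $W$ does not meet $\Trop(X)$.
This proves purity, which is Gubler's theorem in the case of a closed subspace.

Let $S$ be $d$-small.
By Theorem \ref{theo:hartogs}(1), $\cO(X'_{U\setminus S})=\cO(X')$.
This ring is nonzero, and its only idempotents are $0$ and $1$.
So $X'_{U\setminus S}$ is nonempty and connected.
Being normal, it is irreducible.
The space $X_{U\setminus S}$ is its image under a finite morphism, so it is irreducible as well.
Finally, $\Trop(X)\setminus S$ is the image of $X_{U\setminus S}$ under a continuous map.
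\end{proof}

We now translate this into the language of complexes.
By a polyhedral complex in $U$, we mean one which is locally finite in $U$ and whose cells are closed polyhedra of $\R^n$ contained in $U$.

\begin{cor}\label{cor:facets}
Let $X$ be as in Theorem \ref{theo:connected}, and let $\Sigma$ be a polyhedral complex in $U$ with support $\Trop(X)$.
\begin{enumerate}
\item The complex $\Sigma$ is connected through codimension one.
\item Let $0\le \ell\le d-1$, and let $\cG$ be a set of facets $F$ with $\ell(F)\le\ell$.
Assume that each point belongs to at most $d-\ell-1$ members of $\cG$.
Then any two facets outside $\cG$ are linked by a chain of facets outside $\cG$, in which consecutive members share a ridge contained in no member of $\cG$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), put $\cG=\emptyset$.
Let $S$ be the union of the members of $\cG$ and of the cells of dimension $\le d-2$.
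It is $d$-small, so $\Trop(X)\setminus S$ is connected.
This set is the disjoint union of the relative interiors of the facets outside $\cG$, and of the ridges contained in no member of $\cG$.

Call two facets outside $\cG$ equivalent if they are linked by a chain as in the statement.
To an equivalence class, associate the union of the relative interiors of its facets and of those of their ridges that lie in no member of $\cG$.
Since $\Sigma$ is pure and locally finite, these sets form a partition of $\Trop(X)\setminus S$ into open subsets.
So there is only one class.
\end{proof}

\begin{rem}
If $Y\subset\Gm^n$ is an irreducible algebraic subvariety, then $Y^{\an}$ is irreducible and closed in $T$.
So the corollary gives new proofs of the theorems of \cite{CP}, \cite{MY} and \cite{GHM} quoted in the introduction.
The argument is the same in all characteristics.
\end{rem}

\begin{rem}
Let $U=\R^n$ and $d\ge2$.
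Every closed ball is $d$-small.
So $X$ and $\Trop(X)$ have exactly one end.
\end{rem}

\section{Abelian varieties and local rings}\label{sec:appl}

\subsection{Subvarieties of totally degenerate abelian varieties}

Let $A$ be an abelian variety over $K$ such that $A^{\an}=T/\Lambda$, where $\Lambda\subset T(K)$ is a subgroup mapped isomorphically by $\trop$ onto a lattice of $\R^n$.
The map $\trop$ induces a continuous map $A^{\an}\to\R^n/\Lambda$.
For a subvariety $Y\subset A$, we write $\Trop(Y)$ for the image of $Y^{\an}$.
These are the tropical varieties studied in \cite{Gub}.
A \emph{polytopal decomposition} of $\Trop(Y)$ is the quotient of a locally finite, $\Lambda$-invariant complex of polytopes in $\R^n$, each of which maps injectively to $\R^n/\Lambda$.

\begin{theo}\label{theo:abelian}
Let $Y\subset A$ be an irreducible closed subvariety of dimension $d\ge1$.
Every polytopal decomposition of $\Trop(Y)$ is connected through codimension one.
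It remains so, in the sense of Corollary \ref{cor:facets}(2), after the removal of any set of closed facets no $d$ of which have a common point.
\end{theo}

\begin{proof}
Let $Y'$ be the normalization of $Y$.
The map $Y'^{\an}\times_{A^{\an}}T\to Y'^{\an}$ is a topological covering and a local isomorphism.
Its target is connected and locally connected.
So any connected component $X$ of its source maps onto $Y'^{\an}$.
Such a component is normal and connected of dimension $d$, and it is finite over $T$.

Let $\bar S\subset\R^n/\Lambda$ be the union of the removed facets and of the cells of dimension $\le d-2$.
Let $S$ be its preimage in $\R^n$.
Distinct lifts of one facet are disjoint.
So no $d$ lifts of removed facets have a common point, and $S$ is $d$-small.
By Theorem \ref{theo:connected}, $X_{\R^n\setminus S}$ is connected.
It maps onto $\Trop(Y)\setminus\bar S$, which is therefore connected.
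We conclude as in the proof of Corollary \ref{cor:facets}.
\end{proof}

\subsection{Local tropicalizations}

Let $(R,\fm)$ be a Noetherian local ring, and let $f_0,\ldots,f_n$ be nonzero elements of $\fm$ which generate an $\fm$-primary ideal.
Consider the semivaluations $v:R\to[0,+\infty]$ which are positive on $\fm$ and finite at every $f_i$.
The vectors $(v(f_0),\ldots,v(f_n))$ form a cone in $\R_{>0}^{n+1}$, called the positive local tropicalization.
Its polyhedral structure was studied in equal characteristic by Popescu-Pampu and Stepanov \cite{PPS}.
It is the cone over $\{1\}\times L$, where
\[
L=\{(v(f_1),\ldots,v(f_n))\ :\ v(f_0)=1\}\subset U=\R^n_{>0}.
\]

\begin{theo}\label{theo:local}
Assume that the completion of $R$ is a domain of dimension $d+1$.
If $R$ has characteristic zero and residue characteristic $p>0$, assume also that $f_0=p$.
Then $L$ is a polyhedral subset of $U$ of pure dimension $d$, and $L\setminus S$ is nonempty and connected for every $d$-small set $S\subset U$.
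In particular, the positive local tropicalization is connected through codimension one.
\end{theo}

\begin{proof}
A semivaluation which is nonnegative on $R$ and positive on $\fm$ is continuous for the $\fm$-adic topology.
It therefore extends uniquely to a semivaluation of the same kind on the completion.
So we may assume that $R$ is complete.

By Cohen's structure theorem, $R$ contains a complete discrete valuation ring $O$ with uniformizer $f_0$ and with the same residue field as $R$.
In equal characteristic, $O=k[[f_0]]$ for a coefficient field $k$.
In mixed characteristic, $O$ is a Cohen ring.
Let $K$ be its fraction field, normalized by $\val(f_0)=1$.
Since the $f_i$ generate an $\fm$-primary ideal, the homomorphism
\[
O[[t_1,\ldots,t_n]]\longrightarrow R,\qquad t_i\longmapsto f_i,
\]
is finite.

Let $Y$ be the generic fibre of the formal scheme $\Spf R$ over $O$.
Its points are the semivaluations on $R$ which are nonnegative, positive on $\fm$, and satisfy $v(f_0)=1$.
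It is finite over the open unit polydisc of dimension $n$.
Since $R$ is a domain which is flat over $O$, the space $Y$ is irreducible of dimension $d$, and no nonzero element of $R$ vanishes identically on it.
For this, see \cite[\S7.1 and Lemma 7.3.5]{dJ} and \cite[\S2.3]{Con}.

The locus $X\subset Y$ where $f_1\cdots f_n\ne0$ is a nonempty Zariski open subset, so it is irreducible of dimension $d$.
It is finite over $T_U$, and $\Trop(X)=L$.
Theorem \ref{theo:connected} applies.
\end{proof}

The hypothesis on the completion holds for every normal excellent local ring.
It also holds for the local ring of every irreducible complex analytic germ.

\begin{rem}
It is not enough for $R$ to be a domain.
Let $R$ be the local ring at the origin of the complex nodal cubic $y^2=x^2+x^3$, and take $(f_0,f_1)=(x,y-x)$.
The two branches give $L=\{1,2\}$.
\end{rem}

\end{document}
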